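# High-Quality Synthesis with Long-Run Averages: Approximation in Doubly Exponential Time, and Undecidability of the Exact Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almagor and Kupferman showed that a transducer maximizing the expected value of an LTL[F] specification in a stochastic environment can be synthesized in doubly exponential time. We extend this to LTL[F] with a long-run average operator, which may be applied to arbitrary temporal formulas, negated and nested. An ε-optimal deterministic transducer can still be synthesized in doubly exponential time, with ε given in binary. For a fixed formula the algorithm is a fully polynomial additive approximation scheme, and without averages it is exact.

We also prove that approximation is necessary: comparing the optimum with 1/2 is undecidable for the average of one fixed LTL formula. Consequently, controller synthesis for frequency LTL on Markov decision processes is undecidable.

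## 1. Setting and results

### The problem

A formula of LTL[F] [2] has a value ⟦π,φ⟧ ∈ [0,1] on each word π = π₀π₁⋯ over 2^AP. Write πⁱ for the suffix from position i. Atoms have value 0 or 1, functions f: [0,1]^j → [0,1] from F are applied to the values of their arguments, and

$$⟦π,Xφ⟧=⟦π^1,φ⟧,\qquad ⟦π,φ\,U\,ψ⟧=\sup_i\ \min\{⟦π^i,ψ⟧,\ \min_{j<i}⟦π^j,φ⟧\}.$$

The connectives ¬, ∧, ∨ are 1−x, min and max. Following [5, 8, 13], we add the operator

$$⟦π,\mathrm{Avg}\,φ⟧=\liminf_{t→∞}\frac1t\sum_{i<t}⟦π^i,φ⟧ .$$

For example, Avg(req → (¬abort U grant)) measures quality of service. The formula Avg ψ₁ ∧ Avg ψ₂ measures the worse of two services, and ¬Avg|ψ − Avg ψ| rewards steady quality. The extension is strictly more expressive, since an LTL[F] formula takes only finitely many values.

We assume that the functions in F map rationals to rationals, uniformly in polynomial time. A function with an Avg in its scope must be Lipschitz for the maximum norm, with a positive integer Lipschitz constant written in the formula. Call φ *positive* if, for each occurrence of Avg, every function above it is monotone or antitone in the relevant argument, and an even number of them are antitone.

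The environment is a finite Markov decision process (MDP) M with state set S, rational probabilities, an initial distribution, and a label λ(s,a) ∈ 2^AP for each state–action pair. A play produces its word of labels π. In the basic setting of [1], s is a uniformly random input letter, a is an output letter, and λ(s,a) = s ∪ a.

A *strategy* may use unbounded memory and private randomness. A *transducer* is a deterministic finite-state strategy. We allow a hard constraint, given by an Avg-free formula ξ and a rational κ: a strategy is *admissible* if ⟦π,ξ⟧ ≥ κ almost surely. Put

$$\mathrm{val}=\sup\{\,E_{\mathcal T}⟦π,φ⟧ : \mathcal T\text{ an admissible transducer}\,\}.$$

### Previous results

- For Avg-free φ, Almagor and Kupferman [1] compute an optimal transducer in doubly exponential time, also under a hard constraint. The decision problem is 2EXPTIME-complete.
- Chatterjee, Henzinger, Jobstmann and Singh [6] optimize averages of rewards that a deterministic automaton computes from the past. The rewards averaged by Avg depend on the unbounded future.
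- Frequency LTL has the Boolean operator "Avg ψ ≥ c". Forejt and Krčál [8] solve it on Markov chains, and solve controller synthesis on MDPs for positive occurrences with c = 1. Forejt, Krčál and Křetínský [9] allow any c, but no U inside a globally or frequency operator. Both papers leave the full logic open.
- Baier, Bertrand, Piribauer and Sankur [3] compute the optimal long-run probability of a U b, for atoms a and b, in exponential time. They prove the threshold problem NP-hard.
- Piribauer and Baier [12] show that deciding whether some strategy achieves Avg ψ > c almost surely is at least as hard as the Positivity problem for linear recurrences, for a fixed LTL formula ψ. This leaves decidability open.

To my knowledge, no approximation algorithm was known even for φ = Avg ψ with ψ an arbitrary LTL formula.

### New results

Let n be the total size of φ, ξ and κ, and let 1/ε be a positive integer.

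**Theorem 1.** There is an algorithm that decides whether an admissible transducer exists. If one does, it outputs a rational v and an admissible transducer 𝒯, as a sequential circuit, with

$$|v-\mathrm{val}|\le ε,\qquad E_{\mathcal T}⟦π,φ⟧\ge \mathrm{val}-ε .$$

Moreover:

(a) The running time is $|M|^{2^{\mathrm{poly}(n+\log(1/ε))}}$. For fixed φ, ξ and κ, it is polynomial in |M| and 1/ε.

(b) If φ is Avg-free, then v = val and 𝒯 is optimal.

(c) Allowing randomized finite-state strategies does not increase val. If φ is positive, neither does allowing all strategies.

Parts (a) and (b) recover the upper bounds of [1] for expected-value synthesis, with and without a hard constraint.

**Theorem 2.** There is a fixed LTL formula ψ such that, for φ = Avg ψ and no hard constraint, the following hold on MDPs with probabilities in {0, ½, 1}.

(a) Deciding val > ½ is Σ⁰₁-complete, and deciding val ≥ ½ is Π⁰₁-complete.

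(b) It is undecidable whether some strategy achieves Avg ψ ≥ ½ almost surely. The same holds for Avg ψ > ½.

Part (a) also holds in the uniform-input setting of [1], with the formula as input.

Part (b) settles the synthesis problem of [8, 9] and strengthens the Positivity-hardness of [12] to undecidability.

### Method

The value at a position may remain undetermined for arbitrarily long. We group undetermined positions into a bounded number of piles, which only ever merge, and store pile sizes by randomized rounding, as in Morris's approximate counting [10]. An entropy argument shows that a controller gains almost nothing from seeing the rounding errors. This reduces the recurrent behaviour to a linear program, whose solution we derandomize with Nisan's generator [11].

## 2. Preliminaries

### Flows

Consider a finite MDP with N states, some of them terminal, initial distribution ι, transition probabilities Δ, and least positive transition probability μ. A strategy is *proper* if its expected time to termination is finite. A *flow* is a vector u ≥ 0, indexed by nonterminal state–action pairs, such that for every nonterminal z,

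$$\sum_a u(z,a)=ι(z)+\sum_{z',a}u(z',a)Δ(z',a,z).$$

For terminal z, the right-hand side defines the *exit distribution* of u. Summing the equations shows that it has mass 1. The expected numbers of uses of the pairs under a proper strategy form a flow, whose sum is the expected termination time. The next lemma is standard; compare [7].

**Lemma 3.**

(a) Every flow u yields a proper memoryless strategy σ_u with the same exit distribution and expected time at most Σu.

(b) If u is a vertex of the polyhedron of flows, then σ_u is deterministic and has expected time at most Nμ^{−N}.

(c) Suppose a terminal state is reachable from every state. For every strategy σ, there is a strategy with expected time at most Nμ^{−N} that reaches each terminal state with at least the probability that σ does.

*Proof.* Flows u′ ≤ u have the same exit distribution, because both distributions have mass 1.

(a) Put U(z) = Σ_a u(z,a). Let σ_u choose a with probability u(z,a)/U(z), and a fixed action where U(z) = 0. If Π is its transition matrix on nonterminal states, then U = ι + UΠ, so U ≥ Σ_j ιΠ^j. Hence σ_u is proper and its flow is at most u.

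(b) At a vertex, the columns of the positive variables are linearly independent. They vanish outside the rows z with U(z) > 0, and each such z has a positive variable of its own. So each has exactly one. From every state it reaches, σ_u terminates within N steps with probability at least μ^N.

(c) Every flow is a convex combination of vertices plus a nonnegative vector. So its exit distribution lies in the convex hull of those of the vertices. Follow σ for j steps and then play uniformly at random. This is proper. As j → ∞, a limit point of the exit distributions lies in the hull and dominates the termination probabilities of σ. Realize it by choosing a vertex strategy at random. ∎

### Removing the averages

Number the occurrences of averages in φ as Avg ψ₁, …, Avg ψ_k, inner ones first. Their values on π form a vector θ(π), which is the same on all suffixes of π. As in [8], we guess these values.

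For θ ∈ [0,1]^k, let χ[θ] be χ with each outermost Avg ψ_j replaced by the constant θ_j. Then ⟦πⁱ,χ⟧ = ⟦πⁱ,χ[θ(π)]⟧. Let Λ ≤ 2ⁿ be the product of the Lipschitz constants in φ. Since X and U are nonexpansive, for χ ∈ {φ, ψ₁, …, ψ_k} we have

$$\big|⟦π,χ[θ]⟧-⟦π,χ[θ']⟧\big|\le Λ\max_j|θ_j-θ'_j|, \tag{1}$$

where j ranges over the averages inside χ. If φ is positive, each χ[θ] is nondecreasing in θ. Then (1) also holds with |x| replaced by max(x,0) on both sides.

### Types

Fix θ until Section 6. Consider the at most n subformula occurrences of φ[θ], ψ₁[θ], …, ψ_k[θ] and ξ. Give each occurrence χ a finite set V(χ) containing its possible values:

- {0,1} for an atom, and a singleton for a constant;
- the image of the product of the arguments' sets for a function;
- the union of the arguments' sets for X and U.

Then |V(χ)| ≤ 2ⁿ. Put Q = ∏V(χ) and d = |Q| ≤ 2^{n²}. The *type* τ(π) ∈ Q lists the values of all these formulas on π.

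For a letter ℓ and q ∈ Q, define q′ = ℓ·q bottom-up by the usual tableau rules. Atoms are read from ℓ, functions are applied to the coordinates of q′, and

$$q'(Xχ)=q(χ),\qquad q'(χ_1Uχ_2)=\max\{q'(χ_2),\min\{q'(χ_1),q(χ_1Uχ_2)\}\}.$$

This extends to finite words w, and τ(wπ) = w·τ(π). A *run* on π is a sequence (q_t) with q_t = π_t·q_{t+1}. The *true run* is (τ(π^t)), and Inf(π) is the set of types occurring in it infinitely often. Each subformula χ₁Uχ₂ gives an *acceptance set* {q : q(χ₁Uχ₂) = q(χ₂)}.

**Lemma 4.** For a run on π, the following are equivalent:

1. It is the true run.
2. It visits every acceptance set infinitely often.
3. It eventually stays in Inf(π).

*Proof.* The true run satisfies 3. It satisfies 2 because χ₁Uχ₂ and χ₂ agree at all late positions where χ₂ takes its largest recurring value.

Now take a run that is not true, and a minimal subformula on which it errs somewhere. This must be some χ₁Uχ₂. Let v_t be its value in the run and u_t its true value. Both sequences solve

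$$x_t=\max\{b_t,\min\{a_t,x_{t+1}\}\},$$

where a_t and b_t are the true values of χ₁ and χ₂. Unrolling gives v_t ≥ u_t. If v_t > u_t, then v_{t+1} > u_{t+1}; also v_t > b_t, so v_t ≤ v_{t+1}. Thus v_t is eventually a constant v with v > u_t ≥ b_t. This violates both 2 and 3. ∎

Given P ⊆ Q, define

$$R∘ℓ=\{q∈P:ℓ·q∈R\}.$$

The MDP M_P has *configurations* (s,R) with R ⊆ P. Action a moves s as in M and replaces R by R∘λ(s,a). Write π[i,t) for π_i⋯π_{t−1}.

**Lemma 5.** Suppose P = Inf(π) and τ(π^t) ∈ P for all t ≥ t₀. Put R_{t₀} = P and R_{t+1} = R_t∘π_t. Then τ(π^t) ∈ R_t for all t ≥ t₀. Moreover, for each i,

$$π[i,t)·R_t=\{τ(π^i)\}\quad\text{for all large }t.$$

*Proof.* The first claim follows by induction. The sets π[i,t)·R_t decrease with t and contain τ(πⁱ). By König's lemma, any element common to all of them is the i-th entry of a run that eventually stays in P. That run is true by Lemma 4. ∎

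## 3. Episodes and certificates

Fix δ > 0 with 1/δ an integer, and a finite set of *tests* (r,c), with rational r: Q → [0,1] and c ∈ [0,1]. A word *passes with slack η* if, for every test,

$$\liminf_{t→∞}\frac1t\sum_{i<t}r(τ(π^i))\ge c-η .$$

Let μ be the least positive transition probability of M, and set

$$N_0=|S|(d+1)^d,\quad B=\lceil N_0μ^{-N_0}\rceil,\quad K_0=\frac{2B+1}{δ},\quad K=K_0+2B+1,$$

$$L=\frac{dK_0}{δ},\qquad L'=(L+d)\,8^{d^2},\qquad m=\frac{4d^2\lceil\log_2L'\rceil}{δ^2}.$$

### Rounding

The *grid* consists of the integers j2^e with 1 ≤ j ≤ 2m and e ≥ 0. To add grid numbers y₁ ≥ y₂, let y = y₁ + y₂, and let y⁻ ≤ y ≤ y⁺ be the nearest grid points. Return a random Y ∈ {y⁻,y⁺} with mean y. Since y⁺ − y⁻ ≤ y/m and y⁻ ≥ y₁,

$$1\le Y\le2y,\qquad \mathrm{Var}\,Y=(y-y^-)(y^+-y)\le y_2\,y/m. \tag{2}$$

### The episode MDP

A *root* is a triple (P,s\*,R\*) with s\* ∈ S and ∅ ≠ R\* ⊆ P ⊆ Q. An *episode* is a finite play of M_P from (s\*,R\*), with configurations (s_t,R_t) and the following bookkeeping.

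When choosing its action at time i, the controller may *count* position i. This creates a *token* (i,p) of *colour* p for each p ∈ R_i. The *support* of this token at time t ≥ i is

$$\{q∈R_t:π[i,t)·q=p\}.$$

A support starts as {p} and is updated by U ↦ U∘π_t.

Tokens with the same colour and support, possibly empty, form a *pile*. A pile has a true size x, its number of tokens, and a *stored size* y. A new token is a pile with x = y = 1. After each update, piles with equal colour and support are merged two at a time in a fixed order, and their stored sizes are added with rounding. Counting is allowed only while the total stored size is at most L.

After at least one step, the controller may *stop*, provided the configuration is (s\*,R\*) and every support is ∅ or R\*. Tokens with support R\* are then *confirmed*. Each counted position has exactly one confirmed token. Let x_p and y_p be the true and stored sizes of the confirmed pile of colour p, or 0 if there is none. Let T be the number of actions in the episode, including the stop.

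The *episode MDP* Z records the configuration, whether a step has been taken, and the colour, support and stored size of each pile. Its terminal states record the vector (y_p). It does not record true sizes.

We bound its reachable part. For i ≤ j, the support of (j,p′) is contained in that of (i,p) or is disjoint from it, according to whether π[i,j)·p′ = p. So the supports form a laminar family, which has at most 2d members. There are thus at most 2d² piles between steps, and at most 3d² within a step.

Consequently, at most 3d² merges follow a counting action before the next one. By (2), stored sizes never exceed L′. There are at most 2m(1 + log₂L′) grid points up to L′, and log L′ is polynomial in |M|, (d+1)^d and log(1/δ). Hence

$$|Z|\le(|M|/δ)^{\mathrm{poly}(d)}. \tag{3}$$

### The controller cannot exploit rounding

Unbiased rounding alone is not enough, since the controller may try to confirm only the piles that were rounded upwards.

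**Lemma 6.** Every strategy in Z with E T ≤ K satisfies E Σ_p |x_p − y_p| ≤ δK.

*Proof.* For x, y > 0, put

$$D(x,y)=y\ln(y/x)-y+x,\qquad Ψ(x,y)=D(x,y)-\tfrac1m\,y\log_2y .$$

Consider a merge of piles (x₁,y₁) and (x₂,y₂), with y₁ ≥ y₂. Write x = x₁+x₂ and y = y₁+y₂, and let Y be the rounded sum. The log-sum inequality gives D(x,y) ≤ D(x₁,y₁) + D(x₂,y₂). By ln z ≤ z−1 and (2),

$$E\,D(x,Y)-D(x,y)=E[Y\ln(Y/y)]\le \mathrm{Var}(Y)/y\le y_2/m .$$

By convexity, y ≥ y₁ and y ≥ 2y₂,

$$E[Y\log_2Y]\ge y\log_2y\ge y_1\log_2y_1+y_2\log_2y_2+y_2 .$$

Therefore E Ψ(x,Y) ≤ Ψ(x₁,y₁) + Ψ(x₂,y₂). Since Ψ(1,1) = 0, the sum of Ψ over all piles is a supermartingale starting at 0, under every strategy.

Freeze the piles when the episode stops, and fix a finite time. Summing over all piles, unbiasedness gives EΣy = EΣx ≤ dK. The supermartingale then gives

$$E\sum D(x,y)\le dK\log_2L'/m .$$

Applying ln z ≤ z−1 to z = √(x/y) gives D(x,y) ≥ (√x−√y)². Hence (x−y)² ≤ 2(x+y)D(x,y). By Cauchy–Schwarz,

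$$E\sum|x-y|\le\sqrt{4dK\cdot dK\log_2L'/m}\le δK .$$

Let the time tend to infinity and apply Fatou's lemma. ∎

### Certificates

A root is *certified* if some strategy in its episode MDP satisfies:

- **(C1)** E T ≤ K.
- **(C2)** E Σ_p y_p r(p) ≥ (c − 6δ)K for every test (r,c).
- **(C3)** E Σ_{p∈A} y_p > 0 for every acceptance set A.

By Lemma 3(a), this is equivalent to a system of linear inequalities on flows. So in time polynomial in |Z|, log K and the size of the tests, we can decide certification and compute a memoryless witness with rational probabilities.

## 4. From a certificate to a transducer

**Proposition 7.** For a certified root (P,s\*,R\*), one can construct, within the same polynomial bound, a circuit for a transducer with the following property. Started in s\*, it almost surely produces a word π that passes with slack 8δ and has τ(π) ∈ R\*.

*Proof.* Let σ be the memoryless witness. A *move* consists of an action of Z together with the results of all roundings in that step. Thus, in each step, σ draws a move privately and the environment draws the next state of M.

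Let N be the number of states of Z. Let ρ be the least positive probability of a move together with an environment response, and put H₀ = ⌈Nρ^{−N}⌉. From any state reachable under σ, its expected remaining time is at most H₀. The same holds for the deterministic *fallback* strategy, which always takes the first move of a shortest terminating path possible under σ. Moreover,

$$E\,T^2\le2\sum_{t\ge0}E(T-t)^+\le 2H_0\sum_{t\ge0}\Pr(T>t)\le2H_0^2 .$$

Since y_p > 0 implies x_p ≥ 1, (C3) gives E Σ_{p∈A} x_p ≥ ρ^N ≥ 1/H₀. Lemma 6 and (C2) give E Σ_p x_p r(p) ≥ (c−7δ)K.

**Derandomizing one episode.** Put H = 8H₀³ and γ = 1/(8dHH₀). We use the following theorem of Nisan [11]. There is a generator that stretches a seed of O((b + log(wH/γ)) log H) bits to H blocks of b bits. It changes the acceptance probability of every width-w read-once branching program, reading one block per layer, by at most γ/2. Each block is computable from its index and the seed in time polynomial in the seed length.

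Choose b, of polynomial size, so that a move can be sampled from b fair bits with total variation error at most γ/(2H), using only moves possible under σ. Draw the first H moves using the generator, and use the fallback afterwards. Write E′ for expectation in this process with a uniformly random seed.

Consider the events

- "T > t", for t ≤ H;
- "T ≤ H and token (t,p) is confirmed", for t < H and p ∈ Q.

Represent the environment's randomness by one independent uniform real per step, and fix these reals. Each event is then decided by a branching program of width N(2^d+1), which tracks the state of Z and the support of one token. Averaging over the reals shows that each probability changes by at most γ. Therefore

$$E'T\le K+Hγ+(H_0/H+γ)H_0\le K+1 .$$

Also Σ_p x_p ≤ T and E[T·1_{T>H}] ≤ 2H₀²/H. So, for every g: Q → [0,1],

$$E'\sum_p x_p\,g(p)\ \ge\ E\sum_p x_p\,g(p)-\frac{2H_0^2}{H}-dHγ\ =\ E\sum_p x_p\,g(p)-\frac{3}{8H_0}.$$

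In particular, for all acceptance sets and tests,

$$E'\sum_{p∈A}x_p>0,\qquad E'\sum_p x_p\,r(p)\ge(c-7δ)K-1. \tag{4}$$

**The transducer.** Play episodes forever, cycling through all seeds. A stop takes no step of M, and is executed together with the first move of the next episode. The registers hold a state of Z, the seed and a counter up to H, so the circuit has polynomial size. Complete cycles through the seeds are independent and identically distributed, with finite expected length.

Almost surely, the sets R_t equal R\* infinitely often, so they are all nonempty. Since π_t·R_{t+1} ⊆ R_t, König's lemma gives a run with q_t ∈ R_t for all t. By the definition of support, a confirmed token (i,p) has p = q_i. By (4), this run almost surely visits every acceptance set infinitely often. It is therefore the true run, by Lemma 4.

Thus τ(π) ∈ R\*, and confirmed colours are true types. Uncounted positions contribute nonnegatively to each test. By the strong law of large numbers, the lower average of r is almost surely at least

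$$\frac{(c-7δ)K-1}{K+1}\ge c-8δ,$$

where we used K ≥ 2/δ. ∎

## 5. From a strategy to certificates

**Proposition 8.** Let σ be any strategy in M. For almost every play whose word π passes with slack δ, and for all sufficiently large t, there is a certified root (P,s_t,R) with π[0,t)·R = {τ(π)}.

*Proof.* For P ⊆ Q and a time t₀, track configurations of M_P starting from R_{t₀} = P. Almost surely, the configuration–action pairs used infinitely often form an *end component*: a strongly connected sub-MDP closed under the outcomes of its actions [4, §10.6.3].

Hence, up to a null set, the passing plays are covered by countably many events Ω = Ω(P,t₀,C,t₁), with t₁ ≥ t₀ and C an end component of M_P. The event Ω says:

- π passes with slack δ;
- Inf(π) = P, and τ(π^t) ∈ P for all t ≥ t₀;
- from time t₁ on, only pairs of C are used, and each is used infinitely often.

By Lévy's zero–one law and Lemma 5, for almost every play in Ω and all large t ≥ t₁,

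$$\Pr(Ω\mid\text{history up to }t)\ge1-δ,\qquad π[0,t)·R_t=\{τ(π)\}.$$

We may also assume that this conditional probability is positive. Fix such a history and put (s\*,R\*) = (s_t,R_t). We show that (P,s\*,R\*) is certified.

Condition on this history and restart the clock at 0. We may assume that σ never leaves C: redirect it into C from the first moment it would leave, which does not decrease Pr(Ω).

**The closing MDP.** Its states are triples (s,R,g), with (s,R) in C and g: R → Q. It has the actions of C, and on letter ℓ it replaces g by q ↦ g(ℓ·q). A state is terminal if (s,R) = (s\*,R\*) and g is constant. We call that constant the *result*. There are at most N₀ states.

A terminal state is reachable from every state. Indeed, by Lemma 5, some play in Ω has a prefix, with word w and final set R, for which w·R is a singleton. Go to (s\*,R\*), follow this prefix, and return to (s\*,R\*). The prefix makes g constant, and g stays constant afterwards.

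**An episode strategy.** Let J be a large integer. Privately choose i uniformly from {0,…,J−1}, and privately sample a history h of σ of length i. Then proceed in three phases.

1. Without counting, move within C to the last configuration of h. By Lemma 3(c), expected time at most B suffices.
2. For K₀ steps, play as σ would after h, counting whenever allowed. Let h′ be h extended by these steps. Given i, it is distributed as a history of σ of length i+K₀.
3. Start the closing MDP at the current configuration, with g the identity. Apply Lemma 3(c) to the continuation of σ after h′. Play the resulting strategy without counting, and then stop.

The stop is allowed, because a constant g makes every support ∅ or R\*. We have E T ≤ B + K₀ + B + 1 = K, which is (C1).

On Ω, Lemma 5 shows that the continuation of σ terminates in the closing MDP with result τ(π^{i+K₀}). Hence, for each q ∈ Q,

$$\Pr(\text{phase 3 has result }q\mid h')\ \ge\ \Pr\nolimits_σ\big(Ω\text{ and }τ(π^{i+K_0})=q\mid h'\big). \tag{5}$$

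If the result is q, a counted position u of h′ gets the confirmed colour π[u,i+K₀)·q.

Suppose for the moment that all K₀ positions were counted. By (5) and r ≥ 0, the expectation of Σ_p x_p r(p) would be at least

$$E_σ\Big[1_Ω\ \frac1J\sum_{i<J}\ \sum_{u=i}^{i+K_0-1}r(τ(π^u))\Big].$$

By Fatou's lemma, the lower limit of this quantity as J → ∞ is at least K₀(c−2δ). For large J it is therefore at least K₀(c−3δ), for every test.

During phase 2, the total stored size is a nonnegative submartingale with expectation at most dK₀. By Doob's inequality, it exceeds L with probability at most dK₀/L = δ. The play in M does not depend on the roundings, so forbidden counts cost at most δK₀ in expectation. Thus

$$E\sum_p x_p\,r(p)\ge K_0(c-4δ)\ge K(c-5δ).$$

Lemma 6 now gives (C2).

Finally, by Lemma 4, each acceptance set A has an index i_A with Pr_σ(Ω and τ(π^{i_A}) ∈ A) > 0. Take J larger than all these indices. The first position of phase 2 is always counted. So, by (5), a colour in A is confirmed with positive probability. This is (C3). ∎

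## 6. Proof of Theorem 1

Put δ = ε/(16(k+1)Λ^k). Let Θ be the set of vectors in [0,1]^k whose entries are multiples of δ/(Λ+1). For θ ∈ Θ, write Q_θ and τ_θ for the corresponding types. For each j ≤ k, use the two tests

$$\big(q↦q(ψ_j[θ]),\ θ_j\big),\qquad \big(q↦1-q(ψ_j[θ]),\ 1-θ_j\big). \tag{6}$$

**The algorithm.** For each θ ∈ Θ, determine the certified roots. Build an MDP M′ that runs M and records, for every θ ∈ Θ, the map q ↦ w·q on Q_θ, where w is the word produced so far.

Add a terminating action *commit* for each θ and each root (P,s,R) certified for θ. It is available when the current state of M is s and w·R is a singleton {q} with q(ξ) ≥ κ. Its payoff is q(φ[θ]).

If M′ has no flow, report that no admissible transducer exists. Otherwise let v be the maximal expected payoff of a flow, and compute an optimal vertex. The transducer 𝒯 follows the deterministic strategy of Lemma 3(b). When this strategy commits, 𝒯 switches to the circuit of Proposition 7.

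**The transducer achieves almost v.** Almost surely, 𝒯 commits, and the remaining suffix has its type in R. Hence τ_θ(π) = q. So 𝒯 is admissible, and the payoff equals ⟦π,φ[θ]⟧. Passing the tests with slack 8δ gives

$$\big|θ_j-⟦π,\mathrm{Avg}(ψ_j[θ])⟧\big|\le8δ .$$

Let e_j = max_{i≤j}|θ_i − θ_i(π)| and e₀ = 0. By (1), e_j ≤ 8δ + Λe_{j−1}. Applying (1) to φ, the payoff exceeds ⟦π,φ⟧ by at most Λe_k ≤ 8δkΛ^k ≤ ε/2. Therefore

$$E_{\mathcal T}⟦π,φ⟧\ge v-ε/2. \tag{7}$$

**No finite-state strategy achieves much more.** Let σ be an admissible finite-state strategy, possibly randomized. It induces a finite Markov chain. By the ergodic theorem on each bottom component, the averages of all the formulas ψ_j[θ], θ ∈ Θ, converge almost surely.

For such a play, choose θ ∈ Θ within δ/(Λ+1) of θ(π). By (1), π passes the tests (6) with slack δ, and ⟦π,φ[θ]⟧ ≥ ⟦π,φ⟧ − δ. Apply Proposition 8 to each of the finitely many θ. Almost surely, at all large times, a commit with payoff at least ⟦π,φ⟧ − δ is available.

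Let σ_t follow σ until the first time at or after t when a commit is available, and then take the best one. This strategy terminates almost surely. Apply Lemma 3(c) to the part of M′ that σ_t uses. It follows that a flow exists and that the expected payoff of σ_t is at most v. Letting t → ∞, Fatou's lemma gives

$$v\ge E_σ⟦π,φ⟧-δ. \tag{8}$$

This proves that the feasibility test is correct. Inequalities (7) and (8) give both approximation guarantees. Since ε is arbitrary, they also give the first half of (c). If k = 0, both error terms vanish, which proves (b).

**Positive formulas.** Repeat the argument using only the first test of each pair in (6). The one-sided form of (1), with e_j = max_{i≤j} max(θ_i − θ_i(π), 0), again gives (7). Convergence of averages was needed only for the second tests, so (8) now holds for every admissible strategy. This completes (c).

**Running time.** We have d ≤ 2^{n²} and |Θ| ≤ 2^{poly(n+log(1/ε))}. There are at most |Θ||S|4^d roots, each processed in time (|M|/δ)^{poly(d)} by (3). The MDP M′ has at most |S|(d^d)^{|Θ|} nonterminal states. The rationals in the sets V(χ) have at most (n+log(1/δ))^{2^{O(n)}} bits, which contributes a factor polynomial in this quantity. This gives the general bound.

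For fixed formulas, it remains to bound the number of reachable tuples of maps independently of ε. The rules defining w·q make sense for all θ ∈ [0,1]^k and all vectors q with entries in [0,1]. We claim that for each subformula χ, only finitely many functions (θ,q) ↦ (w·q)(χ) arise as w varies.

The claim follows by induction on χ. It is immediate for atoms, constants, functions and X. For χ = χ₁Uχ₂, each such function is a max–min combination of q(χ) and the finitely many functions for χ₁ and χ₂, and there are finitely many such combinations. So the reachable part of M′ has O(|S|) nonterminal states. This proves (a). ∎

**Environment assumptions.** As in [1], let α be an LTL assumption whose probability is positive and independent of the strategy. Run the algorithm on α∧φ, with constraint α→ξ. The errors in (7) and (8) were bounded play by play, and they vanish on plays violating α. So they scale by Pr(α), and 𝒯 is ε-optimal for the conditional expectation given α.

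**Why the output is a circuit.** Let φ say "Avg a, and b infinitely often". Suppose the controller can either take a deterministic a-loop or start an excursion without a. The excursion returns, through a b, after h consecutive heads. Then val = 1. A transducer with j states that keeps making excursions takes the loop at most j times in a row, so its value is at most j/(j+2^h). An explicit transition table would therefore be exponential in |M|, already for ε = ½.

## 7. Proof of Theorem 2

We reduce from the halting problem for deterministic two-counter machines. The counters c₁, c₂ are integers, initially 0. The instructions are increment, decrement, zero test and halt.

### Three identities

Let Γ be geometric, with Pr(Γ=j) = 2^{−j−1} for j ≥ 0. Let W be a uniformly random one of 0, 1+Γ and −1−Γ, so that Pr(W=z) = 2^{−|z|}/3. Obtain W⁺ from W by replacing the value 0 with a fair ±1. Obtain W⁻ from W by replacing the values ±1 with 0.

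Put Φ(c) = 3E|c+W|, so that Φ(0) = 4. For every integer c,

$$Φ(c)=\tfrac12Φ(c\pm1)+\tfrac12\cdot3E|c\mp Γ|, \tag{9}$$

$$3E|c+W^+|-1=Φ(c)-1_{c\ne0}, \tag{10}$$

$$3E|c+W^-|=Φ(c)-1_{c=0}. \tag{11}$$

For (9), note that Pr(W=z) − ½Pr(W+1=z) is 0 for z ≥ 1 and is 2^{z−2} for z ≤ 0. So W is an equal mixture of W+1 and −Γ. By symmetry, it is also an equal mixture of W−1 and Γ. Identities (10) and (11) follow from ½|c+1| + ½|c−1| − |c| = 1_{c=0}.

### One round

Fix β ∈ {+1,−1}. A *round* simulates the machine from its initial configuration. At a zero test, the controller first claims an outcome, truthfully or not. At every non-halting instruction, a fair coin is then tossed. On heads, the instruction is executed, following the claim if it is a test. On tails, the round ends. The round also ends on reaching halt.

When the round ends, noise is added to the counters and a bonus b is set:

| Round ends at | Noise on the instruction's counter | b |
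|---|---|---|
| increment | −Γ | 0 |
| decrement | +Γ | 0 |
| claim "zero" | W⁺ | −1 |
| claim "nonzero" | W⁻ | 0 |
| halt | (no counter) | β |

Every other counter receives noise W. The controller then sees the final counters, chooses signs v₁, v₂ ∈ {±1}, and receives

$$Y=3v_1c_1+3v_2c_2-8+b .$$

The best signs give v_jc_j = |c_j|. Assume that they are used. Consider the process that equals Φ(c₁)+Φ(c₂)−8 during the simulation, and afterwards equals

$$Y-β\,1_{\text{ended at halt}}+1_{\text{ended at a false claim}} .$$

By (9)–(11), it is a martingale starting at 0. It is dominated by a constant multiple of the number of instructions visited plus the absolute noise, which is integrable. Hence

$$E\,Y=β\Pr(\text{end at halt})-\Pr(\text{end at a false claim}). \tag{12}$$

Other choices of signs can only lower E Y. There are four cases.

- **β = 1 and the machine halts.** Truthful play gives E Y > 0.
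- **β = 1 and the machine does not halt.** Reaching halt requires a false claim. At the first false claim, the round ends with probability ½. So E Y ≤ 0 for every strategy.
- **β = −1 and the machine does not halt.** Truthful play gives E Y = 0.
- **β = −1 and the machine halts after h instructions.** With probability at least 2^{−h}, the round reaches halt or a first false claim. So E Y ≤ −2^{−h−1} for every strategy.

We add noise in unit steps, all in the same direction for each counter. Then, for any j, finite memory suffices to play truthfully for j instructions and to choose the best signs in rounds that end by then. Thus a finite-state strategy achieves E Y > 0 in the first case. In the third case, finite-state strategies make E Y arbitrarily close to 0, by dominated convergence.

### Encoding the payoff as a frequency

We encode signed weights by until formulas, an idea used in [12]. Let

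$$ψ=g\ \vee\bigvee_{j=1,2}\Big[\big(\mathit{inc}_j∧(¬\mathit{end}\ U\ (\mathit{end}∧\mathit{pos}_j))\big)\vee\big(\mathit{dec}_j∧(¬\mathit{end}\ U\ (\mathit{end}∧¬\mathit{pos}_j))\big)\Big].$$

Give a position score +1 if ψ holds there, and −1 otherwise. The MDP plays rounds forever. It stores the current instruction and finite control for sampling the noise, but not the counters. It produces labels as follows.

- A unit increase or decrease of c_j produces three positions labelled {inc_j} or {dec_j}, respectively.
- The constant −8+b produces 8−b unlabelled positions.
- The last position of a round is labelled *end*, together with pos_j exactly when v_j = +1.
- Coin tosses and controller choices take place at unlabelled positions. Each of these positions, and the last position of the round, is preceded by a position labelled {g}, which cancels its score.

The total score of a round is exactly Y. Fair coins suffice, with rejection sampling for the three-way choice in W.

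The length of a round has an exponential tail, uniformly over all strategies and histories. Let ℓ̄ bound its conditional expectation. If round i has payoff Y_i and length T_i, then |Y_i| ≤ T_i, and the frequency of ψ after j rounds is

$$\frac12+\frac{Y_1+\dots+Y_j}{2(T_1+\dots+T_j)} .$$

Repeating one round strategy therefore gives Avg ψ = ½ + E Y₁/(2E T₁) almost surely.

Conversely, suppose that every round strategy has E Y ≤ −η, where η ≥ 0. The strong law for martingale differences of bounded variance gives, under every strategy and almost surely,

$$\limsup_j\frac1j\sum_{i\le j}Y_i\le-η,\qquad \limsup_j\frac1j\sum_{i\le j}T_i\le\bar ℓ .$$

Hence Avg ψ ≤ ½ − η/(2ℓ̄) almost surely.

The four cases now give two equivalences.

- For β = 1: the machine halts iff val > ½, iff some strategy achieves Avg ψ > ½ almost surely.
- For β = −1: the machine does not halt iff val ≥ ½, iff some strategy achieves Avg ψ ≥ ½ almost surely.

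This proves (b) and the hardness claims in (a). Membership in Σ⁰₁ and Π⁰₁ holds because Theorem 1 computes val to any precision.

For the setting of [1], use one uniformly random input bit, and let the outputs name the current state, action and label. An LTL safety formula χ_M says that the outputs follow M, with each input bit resolving the preceding transition. Violating χ_M gives the formula χ_M ∧ Avg ψ the value 0. So the same equivalences hold for its optimal expected value. ∎

The reduction also shows that the Lipschitz hypothesis of Theorem 1 cannot simply be dropped. Let f be the indicator of (½,1], and take β = 1. The optimal value of f(Avg ψ) is 1 if the machine halts and 0 otherwise, so it cannot be approximated within any error below ½.

## References

1. S. Almagor, O. Kupferman. High-quality synthesis against stochastic environments. CSL 2016. arXiv:1608.06567.
2. S. Almagor, U. Boker, O. Kupferman. Formally reasoning about quality. *J. ACM* 63(3), 2016.
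3. C. Baier, N. Bertrand, J. Piribauer, O. Sankur. Long-run satisfaction of path properties. LICS 2019.
4. C. Baier, J.-P. Katoen. *Principles of Model Checking*. MIT Press, 2008.
5. P. Bouyer, N. Markey, R. M. Matteplackel. Averaging in LTL. CONCUR 2014.
6. K. Chatterjee, T. A. Henzinger, B. Jobstmann, R. Singh. Measuring and synthesizing systems in probabilistic environments. *J. ACM* 62(1), 2015.
7. K. Etessami, M. Kwiatkowska, M. Y. Vardi, M. Yannakakis. Multi-objective model checking of Markov decision processes. *Logical Methods in Computer Science* 4(4), 2008.
8. V. Forejt, J. Krčál. On frequency LTL in probabilistic systems. CONCUR 2015. arXiv:1501.05561.
9. V. Forejt, J. Krčál, J. Křetínský. Controller synthesis for MDPs and frequency LTL∖GU. LPAR 2015. arXiv:1509.04116.
10. R. Morris. Counting large numbers of events in small registers. *Commun. ACM* 21(10), 1978.
11. N. Nisan. Pseudorandom generators for space-bounded computation. *Combinatorica* 12(4), 1992.
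12. J. Piribauer, C. Baier. On Skolem-hardness and saturation points in Markov decision processes. ICALP 2020. arXiv:2004.11441.
13. T. Tomita, S. Hiura, S. Hagihara, N. Yonezaki. A temporal logic with mean-payoff constraints. ICFEM 2012.
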